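# Direct summands of tree modules

Claude

*Autonomous unpublished manuscript*

> A representation of a quiver is a tree module if it has a basis whose coefficient quiver is a tree. We ask whether the indecomposable direct summands of a tree module are again tree modules. For a connected quiver without oriented cycles, this holds precisely for the Dynkin quivers and the quivers of type $\widetilde{\mathbb A}_n$ and $\widetilde{\mathbb D}_n$. For the Euclidean quivers we determine all the summands, and the answer is arithmetical. A homogeneous module never occurs in type $\widetilde{\mathbb D}_n$. In type $\widetilde{\mathbb E}_6$ it occurs if and only if its parameter is a root of unity. In types $\widetilde{\mathbb E}_7$ and $\widetilde{\mathbb E}_8$ it occurs if and only if it is defined over the algebraic closure of the prime field. We also classify the indecomposable tree modules of type $\widetilde{\mathbb D}_n$ and $\widetilde{\mathbb E}_6$.

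Let $k$ be an algebraically closed field, $k_0$ its prime field, and $\overline{k_0}$ the algebraic closure of $k_0$ in $k$. Let $Q$ be a finite connected quiver without oriented cycles. All representations are finite-dimensional.

A *tree over $Q$* is a finite tree quiver $T$ with a quiver homomorphism $T\to Q$. Thus the vertices and arrows of $T$ are labeled by those of $Q$. The representation $M(T)$ has the vertices of $T$ as a basis, and an arrow $\alpha$ sends $b$ to the sum of all $b'$ such that there is an arrow $b\to b'$ with label $\alpha$. A *tree module* is a module isomorphic to some $M(T)$. Coefficients along a tree can be rescaled to $1$, so these are the modules with a tree basis in the sense of [R3], [R4]. Unlike [R4], we do not require indecomposability. There are only finitely many tree modules with a given dimension vector.

Exceptional modules are tree modules [R3], and distinguished tree bases for many of them are constructed in [R4]. Explicit bases for tame quivers are given in [LLSS]. The main open problem is Ringel's conjecture [R5, Problem 9] that every positive root is the dimension vector of an indecomposable tree module. For imaginary Schur roots this is due to Weist [W1]. We have not been able to settle the conjecture, and we prove no new case of it. We answer instead a question which arises in trying to build such modules arrow by arrow. Joining two trees by an arrow may produce a decomposable module, and one would like to continue with its summands. Are these again tree modules?

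For rooted trees the answer is yes: see Kinser [K1], Bindua, Brüstle and Scoccola [BBS], and Mishra and Kuber [MK]. Partial results on the decomposition of general tree modules are due to Sengupta and Kuber [SK]. Here is the answer for arbitrary trees.

**Theorem 1.** *If $Q$ is a Dynkin quiver or of type $\widetilde{\mathbb A}_n$ or $\widetilde{\mathbb D}_n$, then every indecomposable direct summand of a tree module is a tree module. For any other $Q$ there are infinitely many pairwise non-isomorphic indecomposable summands of tree modules with the same dimension vector, and only finitely many of them are tree modules.*

For the Euclidean quivers the summands can be listed. An indecomposable module is *homogeneous* if it lies in a tube of rank one. In type $\widetilde{\mathbb E}_6$ the homogeneous tubes are indexed by a parameter $t\in k\setminus\{0,1\}$, defined in section 4. It is normalized so that $t=1$ corresponds to the tube of rank two, and $t=0,\infty$ to the tubes of rank three.

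**Theorem 2.** *Let $Q$ be of type $\widetilde{\mathbb D}_n$, $\widetilde{\mathbb E}_6$, $\widetilde{\mathbb E}_7$ or $\widetilde{\mathbb E}_8$, with any orientation, and let $X$ be indecomposable. If $X$ is not homogeneous, it is a tree module. Assume that $X$ is homogeneous.*

(a) *In type $\widetilde{\mathbb D}_n$, the module $X$ is not a direct summand of a tree module.*

(b) *In type $\widetilde{\mathbb E}_6$, the module $X$ is not a tree module. It is a direct summand of a tree module if and only if its parameter is a root of unity.*

(c) *In types $\widetilde{\mathbb E}_7$ and $\widetilde{\mathbb E}_8$, the module $X$ is a direct summand of a tree module if and only if it is defined over $\overline{k_0}$.*

**Corollary 1.** *Over the algebraic closure of a finite field, every indecomposable representation of a quiver of type $\widetilde{\mathbb E}_6$, $\widetilde{\mathbb E}_7$ or $\widetilde{\mathbb E}_8$ is a direct summand of a tree module.*

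**Corollary 2.** *In types $\widetilde{\mathbb D}_n$ and $\widetilde{\mathbb E}_6$, the indecomposable tree modules are precisely the non-homogeneous indecomposable modules. For each positive imaginary root there are $|Q_0|+1$ of them.*

The number $|Q_0|+1$ is the sum of the ranks of the three exceptional tubes. It exceeds the value of the Kac polynomial at $1$ by exactly one, in accordance with the inequality observed by Kinser [K2].

The method is to read the homomorphisms from $M(T)$ to $X$ as a calculation with subspaces of $X$. Describing subfunctors by lattice polynomials goes back to Gelfand and Ponomarev [GP], and calculating with points and lines goes back to von Staudt. A tree over $Q$ can carry out only certain lattice operations, and we have to find out which. In type $\widetilde{\mathbb D}_n$ it cannot calculate at all, in type $\widetilde{\mathbb E}_6$ it can multiply, and in type $\widetilde{\mathbb E}_7$ it can also add.

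Sections 1 and 3 provide the tools. The Euclidean quivers are treated in sections 2, 4, 5 and 6, and the wild quivers in section 6.

## 1. Homomorphisms starting in a tree module.

Let $T$ be a tree over $Q$ and $X$ a representation. For each vertex $b$ of $T$, say with label $i$, take a variable $v_b\in X_i$. For each arrow $\alpha\colon i\to j$ of $Q$ consider the equation
$$
X_\alpha(v_b)-\sum_{b\xrightarrow{\ \alpha\ }b'}v_{b'}=0\qquad\text{in }X_j. \tag{$b,\alpha$}
$$
The left sides define a linear map $\Phi_{T,X}$. Its kernel is $\operatorname{Hom}(M(T),X)$ and its cokernel is $\operatorname{Ext}^1(M(T),X)$, see [R1].

Join each equation to the variables occurring in it. The resulting bipartite graph is a tree, since contracting the edges between $v_b$ and the equations $(b,\alpha)$ gives back $T$.

More generally, a *network* consists of the following data:

- a finite bipartite forest, whose nodes are called variables and equations;
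- a vector space $W_v$ and a subspace $U_v$ for each variable $v$;
- a vector space $W_e$ and a subspace $N_e$ for each equation $e$;
- a linear map $W_v\to W_e$ for each edge.

A network defines a linear map
$$
\Phi\colon\bigoplus_v U_v\longrightarrow\bigoplus_e W_e/N_e .
$$
The map $\Phi_{T,X}$ arises in this way, with $U_v=W_v$ and $N_e=0$.

**Lemma 1.** *Let $g\colon W_v\to W_e$ be the map attached to an edge of a network.*

(a) *Assume that $e$ is the only neighbor of $v$. Delete $v$ and replace $N_e$ by $N_e+g(U_v)$. Then the cokernel of $\Phi$ is unchanged, and the dimension of the kernel drops by $\dim(U_v\cap g^{-1}N_e)$.*

(b) *Assume that $v$ is the only neighbor of $e$. Delete $e$ and replace $U_v$ by $U_v\cap g^{-1}N_e$. Then the kernel of $\Phi$ is unchanged, and the dimension of the cokernel drops by the codimension of $N_e+g(U_v)$ in $W_e$.*

Proof. In (a), forgetting the coordinate $v$ maps the old kernel onto the new one, with kernel $U_v\cap g^{-1}N_e$. The two cokernels are the same quotient space. Part (b) is the dual statement. ∎

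An isolated node is treated as a leaf attached to a zero space. Thus any network can be reduced to the empty one, in an order which depends only on the underlying forest. We call this *elimination*. Note that intersections are formed only in the spaces $W_v$, and sums only in the spaces $W_e$.

## 2. The types $\widetilde{\mathbb A}_n$ and $\widetilde{\mathbb D}_n$.

We use the representation theory of the Euclidean quivers as presented in [DR] and [R2]. Let $\delta$ be the minimal positive imaginary root and $\partial=\langle\delta,-\rangle$ the defect, which is negative on the preprojective modules.

A module of dimension vector $\delta$ is regular if and only if it has no submodule of positive defect. It is homogeneous and quasi-simple if and only if all its non-zero proper submodules have negative defect. If $E$ is homogeneous and quasi-simple and $F$ is any module, then
$$
\dim\operatorname{Hom}(F,E)=c(F)+\mu_E(F). \tag{1}
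$$
Here $c(F)$ comes from the preprojective summands of $F$ and does not depend on $E$, and $\mu_E(F)$ is the number of indecomposable summands of $F$ in the tube of $E$.

**Lemma 2.** *A non-homogeneous indecomposable representation of a Euclidean quiver is a tree module.*

Proof. The indecomposable preprojective and preinjective modules are exceptional, as are the quasi-simple modules in a tube of rank at least two. For these, [R3] applies.

Any other module $X$ in such a tube is a non-split extension of a quasi-simple module $S$ by a shorter indecomposable module $X'$ in the same tube, and $\dim\operatorname{Ext}^1(S,X')=1$. By induction, choose tree bases of $S$ and $X'$. The classes of the elementary matrices span $\operatorname{Ext}^1(S,X')$, so one of them is non-zero. The corresponding extension is $X$, and its coefficient quiver consists of two trees joined by one arrow. ∎

**Proposition 1.** *In type $\widetilde{\mathbb D}_n$, a tree module has no homogeneous direct summand.*

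Proof. We recall from [DR] the shape of a homogeneous quasi-simple module $E$. The inner vertices carry planes, which the inner arrows identify with a single plane $W$. The four leaves carry one-dimensional spaces. Their arrows are inclusions $L_i\to W$ or projections $W\to W/L_i$, for four different lines $L_1,\dots,L_4$.

Elimination in the network of $\Phi_{T,E}$ therefore produces only the subspaces $0,L_1,\dots,L_4,W$ of $W$, and subspaces of one-dimensional spaces. The result of each step does not depend on the cross ratio of the four lines. By Lemma 1, $\dim\operatorname{Hom}(M(T),E)$ is the same for all $E$. Since $\mu_E(M(T))=0$ for almost all $E$, formula (1) shows that it is zero for all $E$. ∎

This proves Theorem 2(a) and, with Lemma 2, Theorem 1 for $\widetilde{\mathbb D}_n$.

For a Dynkin quiver all indecomposable modules are exceptional, hence tree modules. For $\widetilde{\mathbb A}_n$, a homomorphism $T\to Q$ lifts to the universal cover of $Q$, whose underlying graph is a line. Over the cover, $M(T)$ is a direct sum of interval modules. Their push-downs are string modules, which are indecomposable tree modules. This completes the proof of the first assertion of Theorem 1.

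## 3. Stars and flags.

Let $Q$ be a star with center $c$ and three arms, the $j$-th arm having $r_j$ vertices. A *flag system* is a vector space $V$ with chains of subspaces
$$
p_j=A^j_1\subseteq A^j_2\subseteq\dots\subseteq A^j_{r_j}\subseteq V\qquad(j=1,2,3).
$$

It determines a representation $X$ with $X_c=V$, as follows. Let $A_1\subseteq\dots\subseteq A_r$ be the chain of an arm, and $y$ the neighbor of $c$ on this arm.

- If the arrow is $y\to c$, put $X_y=A_r$, with the chain $A_1\subseteq\dots\subseteq A_{r-1}$.
- If the arrow is $c\to y$, put $X_y=V/A_1$, with the chain $A_2/A_1\subseteq\dots\subseteq A_r/A_1$.

Use the canonical map for the arrow, and continue in the same way along the arm. A homomorphism between two such representations is the same as a linear map of the spaces $V$ which respects the chains.

These representations, for the various orientations, correspond to each other under reflection functors. Indeed, put $A_0=0$ and $A_{r+1}=V$. At a source on an arm, the reflection functor is given by an exact sequence
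$$
0\to A_b/A_a\to A_{b+1}/A_a\oplus A_b/A_{a+1}\to A_{b+1}/A_{a+1}\to 0 ,
$$
and any two orientations are connected by reflections at vertices other than $c$. For a Euclidean star, reflection functors preserve the regular modules and their tubes. So we may use the subspace orientation when we identify homogeneous modules. The trees over $Q$, however, do depend on the orientation.

We define three sets $\mathcal D_1,\mathcal D_2,\mathcal D_3$ of expressions for subspaces of $V$. They are the smallest sets with the following properties.

(D1) The set $\mathcal D_j$ contains $V$ and all $A^j_s$.

(D2) The set $\mathcal D_j$ is closed under sums and intersections.

(D3) If $\{j,h,l\}=\{1,2,3\}$, $\varphi_h\in\mathcal D_h$ and $\varphi_l\in\mathcal D_l$, then $p_j+(\varphi_h\cap\varphi_l)\in\mathcal D_j$.

Every subspace described by $\mathcal D_j$ contains $p_j$.

**Proposition 2.** *Let $\varphi_j\in\mathcal D_j$ for $j=1,2,3$. There is a tree $T$ over $Q$, with a vertex $b$ labeled $c$, such that*
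$$
\{f(b)\mid f\in\operatorname{Hom}(M(T),X)\}=\varphi_1\cap\varphi_2\cap\varphi_3
$$
*for every $X$ given by a flag system with $p_h\cap p_l=0$ for all $h\ne l$.*

Proof. We consider trees with a distinguished vertex $b$, the root, labeled by a vertex $y$ of $Q$. The *value* of such a rooted tree is the set of all $v_b$ occurring in solutions of the equations of section 1. For an arrow $\alpha$ incident with $y$ we need two variants.

- An *$\alpha$-branch* is a rooted tree in which all arrows at $b$ have label $\alpha$. In forming its value we ignore the equations $(b,\beta)$ with $\beta\neq\alpha$.
- An *$\alpha$-open tree* is a rooted tree with no arrow at $b$ labeled $\alpha$. In forming its value we ignore the equation $(b,\alpha)$, if there is one.

Take one branch for each arrow incident with $y$ and identify the roots. This gives a rooted tree whose value is the intersection of the values of the branches. If the $\alpha$-branch is omitted, we get an $\alpha$-open tree in the same way. Thus it suffices to realize each member of $\mathcal D_j$ as the value of an $\alpha_j$-branch at $c$, where $\alpha_j$ is the arrow of the $j$-th arm incident with $c$.

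For an arrow $\alpha\colon y\to z$ there are two constructions. In both we start with $q\ge0$ rooted trees at $z$, with values $\chi_1,\dots,\chi_q$.

(I) Take in addition an $\alpha$-open tree at $y$ with value $\psi$. Draw arrows labeled $\alpha$ from its root to the $q$ roots and to a new vertex $b$. With root $b$, this is an $\alpha$-branch at $z$ with value $X_\alpha(\psi)+\sum\chi_i$. Identifying the roots of several $\alpha$-branches at $z$ intersects their values. The one-vertex tree is an $\alpha$-branch at $z$ with value $X_z$.

(O) Draw arrows labeled $\alpha$ from a new vertex $b$ to the $q$ roots. This is an $\alpha$-branch at $y$ with value $X_\alpha^{-1}(\sum\chi_i)$. Every $\alpha$-branch at $y$ has this form.

*Step 1.* Let $y$ be the center or a vertex of an arm. Let $\alpha$ be the arrow joining $y$ with the next vertex $z$ on the arm, away from the center. We claim that $X_y$ and all members of the chain at $y$ are values of $\alpha$-branches at $y$.

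By induction from the end of the arm, $X_z$ and the members of the chain at $z$ are values of $\alpha$-open trees at $z$. At the end of the arm one uses the one-vertex tree. If $\alpha\colon z\to y$, apply (I) with $q=0$, and use the one-vertex tree for $X_y$. If $\alpha\colon y\to z$, these $\alpha$-open trees are just rooted trees, and we apply (O) with $q=0$ or $q=1$. This proves the claim, and it settles (D1).

*Step 2.* Assume that $\alpha_j\colon y\to c$. Intersections are obtained by identifying roots. By Step 1, $p_j$ is the value of an $\alpha_j$-open tree at $y$. Hence (I) realizes $p_j+\sum\chi_i$ for the values $\chi_i$ of any rooted trees at $c$. The values $\varphi_j\cap V\cap V$ give the sums in (D2), and the value $V\cap\varphi_h\cap\varphi_l$ gives (D3).

*Step 3.* Assume that $\alpha_j\colon c\to y$, and let $\pi\colon V\to V/p_j=X_y$ be the projection. Branches with values $\varphi_h$ and $\varphi_l$ form an $\alpha_j$-open tree at $c$. So (I) yields an $\alpha_j$-branch at $y$ with value
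$$
\pi(\varphi_h\cap\varphi_l)+\textstyle\sum\chi_i . \tag{2}
$$
By Step 1, any $\alpha_j$-branch at $y$ can be completed to a rooted tree with the same value. Taking $q=0$ in (2) and applying (O), we obtain (D3).

Now consider two $\alpha_j$-branches at $c$, with values $\pi^{-1}(\sum\chi_i)$ and $\pi^{-1}(\sum\chi'_i)$. Applying (O) to both families together gives the sum of these values. For the intersection, use (2) with $\varphi_h=p_h$ and $\varphi_l=p_l$. Since $p_h\cap p_l=0$, we get $\alpha_j$-branches at $y$ with values $\sum\chi_i$ and $\sum\chi'_i$. Identify their roots, complete to a rooted tree, and apply (O). ∎

Next we show how to recognize a direct summand. Let $Q$ be a Euclidean star. Suppose we are given a fully faithful exact functor $E$ from the finite-dimensional $k[x,x^{-1}]$-modules to the representations of $Q$. Assume that $E(Z)_c=Z^r$, with homomorphisms acting componentwise. Write
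$$
E_t[n]=E\bigl(k[x]/(x-t)^n\bigr),\qquad E_t=E_t[1].
$$
Assume also that every homogeneous quasi-simple module is isomorphic to some $E_t$. If $E_t$ is homogeneous and quasi-simple, then the modules $E_t[n]$ are the indecomposable modules of its tube.

**Lemma 3.** *Let $F$ be a module, $b\in F_c$, and $0\ne g\in k[x]$. Assume that for all $Z$ the $k[x]$-module*
$$
\varphi(Z)=\{f(b)\mid f\in\operatorname{Hom}(F,E(Z))\}
$$
*is isomorphic to the kernel of $g$ on $Z$. If $E_t$ is homogeneous and quasi-simple and $t$ is a root of $g$ of multiplicity $n\geq1$, then $E_t[n]$ is a direct summand of $F$.*

Proof. Write $F=\bigoplus F_i$ with $F_i$ indecomposable, and $b=\sum b_i$.

First we show that $b_i=0$ if $F_i$ is preprojective. Consider the infinitely many homogeneous quasi-simple modules $E_s$ with $g(s)\ne0$. Let $K$ be the intersection of the kernels of all maps from $F_i$ to these modules. Then $b_i\in K_c$. The module $F_i/K$ embeds into a regular module, so it has no preinjective summand. Hence $\operatorname{Ext}^1(F_i/K,E_s)=0$ for almost all $s$. If $K\neq0$, then $K$ is preprojective and has a non-zero map to each $E_s$. For almost all $s$ this map extends to $F_i$, a contradiction. So $K=0$.

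Now let $Z=k[x]/(x-t)^m$. Only the summands $F_i=E_t[n_i]$ with $b_i\ne0$ contribute to $\varphi(Z)$. Let $h_i$ be maximal with $b_i\in(x-t)^{h_i}(F_i)_c$. The maps $F_i\to E_t[m]$ are the multiplications by the multiples of $(x-t)^{\max(m-n_i,0)}$. Comparing Loewy lengths, we get
$$
\max_i\,\bigl(\min(m,n_i)-h_i\bigr)=\min(m,n)\qquad\text{for all }m\ge1 .
$$
Taking $m=n$ gives an index $i$ with $h_i=0$ and $n_i\ge n$. Taking $m$ large shows that $n_i\le n$ for this index. ∎

## 4. The type $\widetilde{\mathbb E}_6$.

Here a flag system consists of three chains $p_j\subseteq l_j\subseteq V$. For a $k[x,x^{-1}]$-module $Z$ let $V=Z^3$, let $p_j$ be the $j$-th coordinate subspace, and put
$$
l_1=\{v_3=v_2\},\qquad l_2=\{v_3=v_1\},\qquad l_3=\{v_2=xv_1\}.
$$
This defines an exact functor $E$. A homomorphism $E(Z)\to E(Z')$ is diagonal since it respects the $p_j$. Its three components coincide since it respects $l_1$ and $l_2$. They commute with $x$ since it respects $l_3$. So $E$ is fully faithful.

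**Lemma 4.** *The homogeneous quasi-simple modules are the $E_t$ with $t\ne0,1$. The module $E_1$ is regular and has no homogeneous summand.*

Proof. We use the subspace orientation. For a subspace $V'\subseteq V$, the largest submodule with center $V'$ has defect
$$
\sum_j\bigl(\dim(p_j\cap V')+\dim(l_j\cap V')\bigr)-3\dim V'.
$$

Consider a homogeneous quasi-simple module. Its maps are injective, since otherwise it has a submodule of positive defect. So it is given by three flags in $k^3$. By the formula, no $p_j$ lies in $l_h$ for $h\neq j$, the $p_j$ are not coplanar, and the $l_j$ have zero intersection. After rescaling the coordinates, the module is $E_t$ with $t\ne0,1$.

Conversely, let $t\neq0$. In $E_t$ all planes $V'$ give negative defect. So do all one-dimensional subspaces, with a single exception: for $t=1$ the subspace $l_1\cap l_2\cap l_3$ gives defect zero. ∎

We call $t$ the *parameter* of $E_t[n]$.

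**Proposition 3.** *If $t\ne1$ is a root of unity, then $E_t[n]$ is a direct summand of a tree module for every $n\geq 1$.*

Proof. Put
$$
L_1(a)=\{v_3=x^av_2\},\qquad L_2(a)=\{v_3=x^av_1\},\qquad L_3(a)=\{v_2=x^av_1\}.
$$
Then
$$
\begin{aligned}
p_1+(L_2(a)\cap L_3(b))&=L_1(a-b),\\
p_2+(L_1(a)\cap L_3(b))&=L_2(a+b),\\
p_3+(L_1(a)\cap L_2(b))&=L_3(b-a).
\end{aligned}
$$
Starting from $L_1(0)$, $L_2(0)$, $L_3(1)$, rule (D3) yields $L_1(-1)$ and $L_3(0)$. From $L_3(b)$ it yields $L_2(b)$, and then $L_3(b+1)$. So $\mathcal D_3$ describes all $L_3(a)$ with $a\ge0$. By (D3) it also describes $p_3+p_1$ and $p_3+p_2$.

Let $a$ be the order of $t$, and put
$$
K_m=\{v\mid v_1=0,\ (x^a-1)^mv_2=0\}.
$$
Then $K_0=p_3$, and
$$
K_{m+1}=(p_3+p_2)\cap\Bigl(p_3+p_1+\bigl(L_3(a)\cap(L_3(0)+K_m)\bigr)\Bigr).
$$
Indeed, the innermost intersection consists of the vectors $(v_1,x^av_1,v_3)$ with $(x^a-1)^{m+1}v_1=0$. Hence $\mathcal D_3$ describes $K_n$.

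Apply Proposition 2 to $V$, $p_2$, $K_n$. The intersection of these subspaces is isomorphic to the kernel of $(x^a-1)^n$ on $Z$. The order $a$ is prime to the characteristic, so $t$ is a simple root of $x^a-1$. Now Lemma 3 applies. ∎

For the converse, fix a tree $T$ and $t\neq0$. We first simplify the network of $\Phi_{T,E_t}$.

Suppose that the $j$-th arm has vertices $y,z$, with an arrow $y\to c$, so that $(E_t)_y=l_j$. In the domain of $\Phi_{T,E_t}$, take the copy of $p_j$ at each variable labeled $y$. If the second arrow is $z\to y$, take it also at each variable labeled $z$. In the codomain, take the copies of $p_j$ in the equations belonging to the arrow $y\to c$, and to the arrow $z\to y$ if it is present. The map $\Phi_{T,E_t}$ sends the first subspace isomorphically onto the second, since it is triangular with identities on the diagonal. We may therefore factor out both subspaces without changing kernel or cokernel.

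Having done this for all such arms, we obtain the *reduced network*. It has the following properties.

- Its spaces are $V$, the planes $V/p_j$, and spaces of dimension at most one.
- The space $V$ occurs only at variables.
- Up to sign, its non-zero maps are identities, the projections $V\to V/p_j$ and $V/p_j\to V/l_j$, and the inclusions $l_j/p_j\to V/p_j$.

Call a subspace of $V=k^3$ or of $V/p_j=k^2$ *monomial* if it is spanned by vectors with pairwise disjoint supports whose non-zero entries are powers of $t$. Equivalently, it is defined by equations of the form $v_i=0$ and $v_i=t^av_h$. We regard all subspaces of the one-dimensional spaces as monomial.

The line $l_j/p_j$ is monomial. Intersections of monomial subspaces are monomial, as are images and preimages under the maps of the reduced network. In a plane, sums of monomial subspaces are monomial too. Since no sums are formed in $V$, *elimination in the reduced network produces only monomial subspaces.*

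**Proposition 4.** (a) *If $t\neq 0$ is not a root of unity, no $E_t[n]$ is a direct summand of a tree module.*

(b) *No homogeneous indecomposable module is a tree module.*

Proof. (a) The result of an operation on monomial subspaces is determined by the exponents and by which equalities $t^a=t^b$ hold. Hence elimination takes the same course for all $t$ which are not roots of unity. By Lemma 1, $\dim\operatorname{Hom}(M(T),E_t)$ is the same for all these $t$. If there is one such $t$, there are infinitely many, namely its powers. So (1) shows that $M(T)$ has no summand in any of their tubes.

(b) For a monomial subspace $U$, let $\sigma U$ be obtained by replacing the non-zero entries of its spanning vectors by $1$. This is a monomial subspace for the parameter $1$, of the same dimension. Let $g$ be a map of the reduced network for $t$, and $g_1$ the corresponding map for $1$. We claim that
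$$
\sigma(U\cap g^{-1}N)\subseteq\sigma U\cap g_1^{-1}(\sigma N),\qquad
\sigma(N+gU)\supseteq\sigma N+g_1(\sigma U). \tag{3}
$$
The operation $\sigma$ preserves inclusions, and this takes care of intersections and sums. It commutes with images and preimages under $V\to V/p_j$. For the maps involving $l_j$, all that matters is whether a subspace of $V/p_j$ contains $l_j/p_j$, or is contained in it. Both properties are preserved by $\sigma$. This proves (3).

Suppose that $M(T)\cong E_t[n]$ with $t\ne0,1$. By Lemma 4, both $\operatorname{Hom}(M(T),E_1)$ and $\operatorname{Ext}^1(M(T),E_1)$ vanish. So the map of the reduced network for $1$ is bijective. Carry out the eliminations for $1$ and for $t$ in the same order. We show by induction that the subspaces for $1$ are obtained from those for $t$ by applying $\sigma$, and that no dimension of a kernel or cokernel drops.

In a step of type (a) of Lemma 1, bijectivity gives $\sigma U\cap g_1^{-1}(\sigma N)=0$. By (3), also $U\cap g^{-1}N=0$. Then both sums in (3) have dimension $\dim N+\dim U$, so the second inclusion is an equality.

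In a step of type (b), bijectivity says that $\sigma N+g_1(\sigma U)$ is the whole space. By (3), so is $N+gU$. Then both intersections in (3) have dimension $\dim U-\operatorname{codim}N$, so the first inclusion is an equality.

Consequently $\Phi_{T,E_t}$ is bijective. This contradicts $\operatorname{Hom}(E_t[n],E_t)\ne0$. ∎

Propositions 3 and 4 prove Theorem 2(b). There are infinitely many roots of unity in $k$, so Theorem 1 follows for $\widetilde{\mathbb E}_6$.

**Example.** Take the subspace orientation and assume that $\operatorname{char}k\ne2$. Let $V$ have the basis $e,q_1,q_2,q_3$, and put
$$
p_j=\langle e+q_j\rangle,\qquad l_j=\langle e+q_j,\ q_h,\ q_l\rangle\qquad(\{j,h,l\}=\{1,2,3\}).
$$
The displayed vectors form a basis whose coefficient quiver is a tree, with $16$ vertices and $15$ arrows.

The vector $s=e+q_1+q_2+q_3$ lies in all three $l_j$. Since $2\neq0$, it does not lie in $V'=p_1+p_2+p_3$. So the module is the direct sum of the submodules with centers $\langle s\rangle$ and $V'$. In the basis $e+q_j$ of $V'$, the plane $l_j\cap V'$ has the equation $v_h+v_l=0$. Replacing $v_3$ by $-v_3$ identifies the second summand with $E_{-1}$. By Proposition 4(b), it is not a tree module.

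## 5. The type $\widetilde{\mathbb E}_7$.

A flag system now consists of two chains $p_j\subseteq l_j\subseteq H_j$, for $j=1,2$, and one subspace $p_3=U$. For a $k[x,x^{-1}]$-module $Z$ let $V=Z^4$ and
$$
\begin{gathered}
p_1=\{v_2=v_3=v_4=0\},\qquad l_1=\{v_3=v_4=0\},\qquad H_1=\{v_3=v_4\},\\
p_2=\{v_1=v_2=v_3=0\},\qquad l_2=\{v_1=v_2=0\},\qquad H_2=\{v_2=xv_1\},\\
U=\{v_1=v_3,\ v_2=v_4\}.
\end{gathered}
$$
The subspaces $p_1,p_2,U$ have pairwise zero intersections.

A homomorphism respecting $l_1,l_2,U$ has the form $f\oplus f$, with $f\colon Z^2\to Z'^2$. The other four subspaces force $f$ to be induced by a $k[x]$-linear map $Z\to Z'$. So we again have a fully faithful exact functor $E$.

**Lemma 5.** *Every homogeneous quasi-simple module is isomorphic to some $E_t$ with $t\neq0,1$.*

Proof. We use the subspace orientation. As before, such a module is given by a flag system, now with $\dim V=4$. A subspace $V'$ gives a submodule of defect
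$$
\sum_{j=1,2}\bigl(\dim(p_j\cap V')+\dim(l_j\cap V')+\dim(H_j\cap V')\bigr)+2\dim(U\cap V')-4\dim V'.
$$
One-dimensional subspaces $V'$ show that $l_1,l_2,U$ are pairwise complementary. So we can write $V=W\oplus W$, with $l_1=W\oplus0$, $l_2=0\oplus W$ and $U$ the diagonal. There are lines $a_1,\dots,a_4$ in $W$ with
$$
p_1=a_1\oplus0,\qquad H_1=W\oplus a_2,\qquad p_2=0\oplus a_3,\qquad H_2=a_4\oplus W.
$$
For a line $a\subset W$, the subspace $V'=a\oplus a$ gives the defect $|\{i\mid a_i=a\}|-2$. Hence the four lines are different. In a suitable basis they are spanned by $(1,0)$, $(1,1)$, $(0,1)$, $(1,t)$. ∎

**Proposition 5.** *If $E_t$ is homogeneous and quasi-simple and $t$ is algebraic over $k_0$, then $E_t[n]$ is a direct summand of a tree module for every $n\geq1$.*

Proof. We calculate with $\mathcal D_1$, identifying a subspace containing $p_1$ with its image in $V/p_1$. Write $(u,v,w)=(v_2,v_3,v_4)$ for the coordinates there, and $P_u,P_v,P_w$ for the coordinate subspaces. By (D1) and (D3), the set $\mathcal D_1$ describes
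$$
\begin{gathered}
l_1=P_u,\qquad H_1=\{v=w\},\qquad p_1+p_2=P_w,\qquad p_1+l_2=\{u=0\},\\
p_1+U=\{u=w\},\qquad p_1+(H_2\cap U)=\{(xs,s,xs)\mid s\in Z\}.
\end{gathered}
$$
By (D2) it also describes
$$
\begin{gathered}
P_v=\{u=0\}\cap\{u=w\},\qquad \{w=0\}=P_u+P_v,\\
\{w=xv\}=P_u+\{(xs,s,xs)\},\qquad D=\{u=w\}\cap(P_u+P_w)=\{(s,0,s)\}.
\end{gathered}
$$

For $g\in\mathbb Z[x]$ put $G(g)=\{u=gv\}$. Then $G(0)=\{u=0\}$, and substitution gives
$$
\begin{aligned}
G(gx)&=\Bigl(\bigl((G(g)\cap\{v=w\})+P_v\bigr)\cap\{w=xv\}\Bigr)+P_w,\\
G(g+1)&=\Bigl(\bigl((G(g)\cap\{w=0\})+D\bigr)\cap\{v=w\}\Bigr)+P_w,\\
G(g-1)&=\Bigl(\bigl((G(g)\cap\{v=w\})+D\bigr)\cap\{w=0\}\Bigr)+P_w.
\end{aligned}
$$
By Horner's scheme, $\mathcal D_1$ describes $G(g)$ for all $g\in\mathbb Z[x]$.

Apply Proposition 2 to $G(g)\cap P_v$, $l_2$ and $V$. The intersection of these subspaces of $V$ is
$$
\{(0,0,s,0)\mid gs=0\}.
$$
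Choose $g_0\in\mathbb Z[x]$ whose image in $k_0[x]$ is a non-zero scalar multiple of the minimal polynomial of $t$. Since $k_0$ is perfect, $t$ is a simple root of $g_0$. Now apply Lemma 3 with $g=g_0^n$. ∎

Here is the proof of Theorem 2(c) for $\widetilde{\mathbb E}_7$. A tree module is defined over $k_0$. An indecomposable module over $\overline{k_0}$ stays indecomposable over $k$. So all summands of a tree module are defined over $\overline{k_0}$.

Conversely, over the field $\overline{k_0}$ every indecomposable module is a summand of a tree module, by Lemma 2, Lemma 5 and Proposition 5. Now extend scalars to $k$. Since there are infinitely many homogeneous tubes over $\overline{k_0}$, Theorem 1 for $\widetilde{\mathbb E}_7$ follows as well.

## 6. The type $\widetilde{\mathbb E}_8$ and the wild quivers.

We use the following form of the process of simplification; see [R1], [R3] and [W2, Section 3.1]. Let $N(1),\dots,N(s)$ be exceptional representations of $Q$ with $\operatorname{Hom}(N(i),N(j))=0$ for $i\ne j$. Let $Q'$ be a quiver without oriented cycles on the vertices $1,\dots,s$, with at most $\dim\operatorname{Ext}^1(N(i),N(j))$ arrows $i\to j$.

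Choose tree bases of the $N(i)$. For the arrows $i\to j$ choose elementary matrices whose classes in $\operatorname{Ext}^1(N(i),N(j))$ are linearly independent. Gluing along these matrices defines a fully faithful exact functor
$$
\Gamma\colon\operatorname{mod}kQ'\longrightarrow\operatorname{mod}kQ,
$$
which sends the simple modules to the $N(i)$. If all the bounds on the numbers of arrows are attained, its image is the extension closure of the $N(i)$.

On coefficient quivers, $\Gamma$ replaces each vertex by a tree and each arrow by a single arrow. So $\Gamma$ sends tree modules to tree modules, and their summands to summands of tree modules.

Let $Q$ be of type $\widetilde{\mathbb E}_8$. As in section 5, it suffices to show that over $\overline{k_0}$ every homogeneous module is a summand of a tree module. Let $S$ be quasi-simple in the tube of rank five. The perpendicular category $S^\perp$ contains all homogeneous modules. By [GL], it is equivalent to the module category of a quiver $Q'$ of type $\widetilde{\mathbb E}_7$. Its simple objects are orthogonal exceptional modules, so $S^\perp$ is the image of a functor $\Gamma$ as above. Thus the assertion follows from section 5. This completes the proof of Theorem 2, and of Theorem 1 for the Euclidean quivers.

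**Proposition 6.** *Let $Q$ be wild. There are a quiver $Q''$ of type $\widetilde{\mathbb E}_7$ and an exact functor $\operatorname{mod}kQ''\to\operatorname{mod}kQ$ with the following properties. It preserves indecomposability, and it sends non-isomorphic sincere indecomposable modules to non-isomorphic modules. It sends every indecomposable module defined over $\overline{k_0}$ to a direct summand of a tree module.*

Proof. First we find orthogonal exceptional modules $N(1),N(2)$ with $\dim\operatorname{Ext}^1(N(1),N(2))\ge3$. If two vertices are joined by at least three arrows, take the corresponding simple modules.

Otherwise, a minimal connected full subquiver $\Delta$ which is not Dynkin is Euclidean. Since $Q$ is wild, some vertex $y$ outside $\Delta$ is joined to $\Delta$ by an arrow. Let $P$ be an indecomposable preprojective representation of $\Delta$ with all coordinates at least $3$. Then $P$ and the simple module $S(y)$ form a pair as required, in one of the two orders.

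So there is a functor $\Gamma$ for the quiver $K(3)$ with two vertices and three parallel arrows. The universal cover of $K(3)$ is the $3$-regular tree with bipartite orientation, and it contains a full subquiver $Q''$ of type $\widetilde{\mathbb E}_7$.

The push-down functor is exact and sends tree modules to tree modules. By [G], it preserves indecomposability, and two indecomposable modules have isomorphic push-downs only if they differ by a covering transformation. No non-trivial covering transformation stabilizes the finite subquiver $Q''$. Compose the push-down with $\Gamma$, and apply Theorem 2. ∎

Applied to the homogeneous quasi-simple modules defined over $\overline{k_0}$, Proposition 6 gives infinitely many indecomposable summands of tree modules with the same dimension vector. This completes the proof of Theorem 1.

**Remark.** We do not know whether a homogeneous module of type $\widetilde{\mathbb E}_7$ or $\widetilde{\mathbb E}_8$ can itself be a tree module. The proof of Proposition 4(b) does not extend to these types, since elimination is no longer confined to monomial subspaces.
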